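\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}

\title{\Large\bf Simple counterexamples to Mubayi's supersaturation conjecture from pendant edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a stable non-$r$-partite $r$-graph, and let $c(n,\cF)$ be the least number of copies of $\cF$ that one new edge creates in the extremal $\cF$-free $r$-graph. Mubayi conjectured that $\ex(n,\cF)+q$ edges force at least $q\,c(n,\cF)$ copies. Li, Liu, Liu and Wang showed that, for every $r\ge2$, this bound can fail by any constant factor throughout the range $1\le q\le\delta n$.

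We give a short proof of their theorem, valid for $1\le q\le\delta n^{r-1}$ with $\delta$ depending only on $r$. The forbidden hypergraph has many pendant edges. The construction deletes one edge of the extremal $r$-graph and adds $q+1$ arbitrary non-edges. All uniformities are treated together, and no removal lemma is used.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (an \emph{$r$-graph}) $\cF$, the Tur\'an number $\ex(n,\cF)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $\cF$. The supersaturation problem is to decide how many copies must appear once this number is exceeded. For cliques it goes back to Rademacher, Erd\H{o}s~\cite{Erdos} and Lov\'asz--Simonovits~\cite{LS}, who found that a small excess is best spent on adding edges to the Tur\'an graph.

We regard a hypergraph as its set of edges. Copies are labelled, so $N_\cF(\cH)$ denotes the number of edge-preserving injections from $V(\cF)$ to $V(\cH)$. Put
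\[
 h_\cF(n,q):=\min\{N_\cF(\cH): |V(\cH)|=n,\ |\cH|=\ex(n,\cF)+q\}.
\]
We call $\cF$ \emph{stable} if its extremal $r$-graph is unique for all large $n$, and every $\cF$-free $r$-graph with $n$ vertices and $(1-o(1))\ex(n,\cF)$ edges can be turned into it by changing $o(n^r)$ edges. For such $\cF$, let $c(n,\cF)$ be the least number of copies of $\cF$ obtained by adding one edge to the extremal $r$-graph. After proving the following bound for color-critical graphs~\cite{Mubayi2010}, Mubayi proposed it in general.

\begin{conjecture}[Mubayi~\cite{Mubayi2013}]
If $\cF$ is a stable non-$r$-partite $r$-graph and $q\ge1$, then $h_\cF(n,q)\ge q\,c(n,\cF)$ for all large $n$.
\end{conjecture}

Ma and Yuan~\cite{MY} disproved the conjecture for graphs with $q\ge4$. Chen and Yuan~\cite{CY} made $h_\cF(n,1)/c(n,\cF)$ arbitrarily small using graphs that are not stable. Li, Liu, Liu and Wang~\cite{LLLW} then found stable examples in every uniformity for which the bound fails by any prescribed factor whenever $1\le q\le\delta_\cF n$. More recently, Zhang, Liu, Tang and Hong~\cite{ZLTH} obtained the stronger conclusion that the ratio can tend to zero for a fixed $\cF$, even for some $q$ of larger order than $n^{r-1}$. They use one construction for graphs and another for hypergraphs, each with its own exact Tur\'an theorem.

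The purpose of this paper is to give a short proof of the theorem of Li, Liu, Liu and Wang. Since $n\le n^{r-1}$, their theorem is contained in the following statement.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $K>1$, and put $\delta_r:=1/(4(r+1)!)$. There is a stable non-$r$-partite $r$-graph $\cF$ such that, for all sufficiently large $n$ and all integers $1\le q\le\delta_r n^{r-1}$,
\[
 h_\cF(n,q)\le K^{-1}q\,c(n,\cF).
\]
\end{theorem}

Our example is the \emph{bouquet} $\cB_{r,L}$ of Definition~\ref{def:B}. It consists of $r+1$ disjoint expanded cliques, one edge joining $r$ of them, and $L$ pendant edges at each vertex of that edge. Let $\cT(n)$ be the complete balanced $(r+1)$-partite $r$-graph on $n$ vertices. Let $\cJ_s(n)$ be obtained from $\cT(n-s)$ by adding a set $S$ of $s$ new vertices and all $r$-sets that meet $S$.

\begin{theorem}\label{thm:exact}
For all $r\ge2$ and $L\ge0$, the bouquet $\cB_{r,L}$ is stable, and its extremal $r$-graph for large $n$ is $\cJ_r(n)$.
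\end{theorem}

For $r=2$ this is a case of a theorem of Simonovits~\cite{Sim74}. Extremal hypergraphs of the same form arise for disjoint expanded cliques in the work of Hou, Li, Liu, Yuan and Zhang~\cite{HLLYZ} and of Gerbner~\cite{Gerbner}. We do not use these results.

Here is the reason for Theorem~\ref{thm:main}. The vertices of $S$ have larger degree than all other vertices by a constant factor, and $L$ pendant edges raise this factor to the power $L$. Hence, after an edge is added to $\cJ_r(n)$, all but an exponentially small proportion of the copies of $\cB_{r,L}$ map the joining edge onto $S$. But $S$ is a single edge, and we can delete it.

Several ingredients come from earlier work. Trading edges at the full-degree vertices for edges elsewhere is the idea of Ma and Yuan~\cite{MY}, and it also underlies~\cite{LLLW}. Like~\cite{LLLW}, we prove exactness by starting from stability, isolating a few heavy vertices, and choosing vertices from large candidate sets. Greedy embedding through pairs of large degree is standard for expanded cliques~\cite{Mubayi2006,Pikhurko}.

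The simplification has two sources. First, the pendant edges overwhelm every constant depending only on $r$, so crude counting is enough. We do not have to classify copies, choose the added edges, or treat separately the copies with several added edges. Second, the bouquet is sparse enough to be embedded almost entirely greedily. This replaces the hypergraph removal lemma, the blow-up theorem and the hierarchy of constants in~\cite{LLLW}. The only theorem we quote is the stability theorem for generalized fans (Theorem~\ref{thm:MP}), another case of which is an input to~\cite{LLLW}.

Section~\ref{sec:prelim} defines the bouquet. Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:exact} in Section~\ref{sec:count}, and Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}. Section~\ref{sec:remarks} gives a $3$-chromatic variant and a question.

\section{Preliminaries}\label{sec:prelim}

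Fix $r\ge2$ and put $\ell:=r+1$. Asymptotic notation refers to $n\to\infty$ with $r$ and $L$ fixed. We write $v(\cH)$ for the number of vertices of $\cH$, and $d_\cH(U)$ for the number of edges containing $U$. Two $r$-graphs are \emph{$x$-close} if, after relabelling, they differ in at most $x$ edges.

Given a vertex partition, a set is \emph{crossing} if it has at most one vertex in each part. An $r$-graph is \emph{$\ell$-partite} if all its edges are crossing for some partition into $\ell$ parts. For $n\ge r$, the unique largest $\ell$-partite $r$-graph on $n$ vertices is $\cT(n)$, as one sees by moving a vertex between two parts whose sizes differ by at least two.

Every vertex of $\cT(n)$ has degree $\beta n^{r-1}+O(n^{r-2})$, where $\beta:=r\ell^{1-r}$. The same holds for the vertices of $\cJ_r(n)$ outside $S$. Note that
\begin{equation}\label{eq:beta}
 (r-1)!\,\beta=\prod_{i=2}^r\frac i\ell\le1-\frac1\ell.
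\end{equation}
Put $j_s(n):=|\cJ_s(n)|=\binom nr-\binom{n-s}r+|\cT(n-s)|$. For $0\le s\le r$, the degree estimate gives
\begin{align}
 j_r(n)-j_r(n-1)&=\beta n^{r-1}+O(n^{r-2}),\label{eq:step}\\
 j_r(n)-j_s(n)&=(r-s)\Bigl(\frac1{(r-1)!}-\beta\Bigr)n^{r-1}+O(n^{r-2}).\label{eq:gap}
\end{align}

The \emph{expanded clique} $\cA$ (see~\cite{Mubayi2006}) has a \emph{core} of $r+2$ vertices and one edge for each pair of core vertices. This edge consists of the pair and $r-2$ new vertices that lie in no other edge.

\begin{defn}[Bouquet]\label{def:B}
Take vertex-disjoint copies $\cA_0,\dots,\cA_r$ of $\cA$, called \emph{blocks}. For $1\le i\le r$, choose a core vertex $u_i$ of $\cA_i$, called its \emph{root}. The $r$-graph $\cB_{r,L}$ consists of the blocks, the \emph{root edge} $\{u_1,\dots,u_r\}$, and $L$ \emph{pendant edges} at each root. A pendant edge consists of its root and $r-1$ new vertices that lie in no other edge.
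\end{defn}

Any two of the $\ell+1$ core vertices of $\cA$ lie in a common edge, so $\cA$ is not $\ell$-partite. In particular, $\cB_{r,L}$ is not $r$-partite. It also follows that every copy of $\cA$ in $\cJ_r(n)$ meets $S$. As there are $r+1$ disjoint blocks and $|S|=r$, the $r$-graph $\cJ_r(n)$ is $\cB_{r,L}$-free.

\section{Constructions with few copies of $\cB_{r,L}$}\label{sec:count}

Here we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:exact}. Write $\cB:=\cB_{r,L}$ and $\cJ:=\cJ_r(n)$, and put
\[
 a:=v(\cA),\qquad f:=(r+1)a,\qquad p:=r(r-1)L,\qquad \theta:=1-\frac1{2\ell}.
\]
Thus $\cB$ has $f$ vertices in its blocks and $p$ further vertices. Of these four numbers, only $p$ depends on $L$.

\subsection{Copies with one added edge}

\begin{lemma}\label{lem:lower}
For large $n$, every non-edge $e$ of $\cJ$ satisfies $N_\cB(\cJ\cup\{e\})\ge\ell^{-f}n^{f-2r+p}$.
\end{lemma}

\begin{proof}
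The set $e$ avoids $S$ and has two vertices $x,y$ in the same part. Map the roots bijectively to $S$. Map one edge of $\cA_0$ onto $e$, sending its two core vertices to $x$ and $y$.

We assign a part to each of the other $f-2r$ vertices of the blocks. The $r$ remaining core vertices of $\cA_0$ receive the $r$ parts not containing $x$, one each. In every other block, the $r+1$ non-root core vertices receive distinct parts. Consider an edge of a block that contains no root and is not mapped to $e$. Its core vertices now have different parts, and we give its other $r-2$ vertices distinct further parts. The remaining vertices of the blocks receive arbitrary parts.

Extend the map injectively, respecting this assignment and placing the $p$ vertices outside the blocks anywhere. Each edge of $\cB$ goes to $e$, to a crossing set, or to a set meeting $S$. So every such extension is an embedding, and there are $(1-o(1))(n/\ell)^{f-2r}n^p$ of them.
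\end{proof}

\subsection{Deleting the edge $S$}

\begin{lemma}\label{lem:upper}
There is a constant $C_r$, independent of $L$, such that the following holds for large $n$. If $E$ is any set of at most $2\delta_rn^{r-1}$ non-edges of $\cJ$, and $\cH:=(\cJ\setminus\{S\})\cup E$, then
\[
 N_\cB(\cH)\le C_r\,\theta^L\,|E|\,n^{f-2r+p}.
\]
\end{lemma}

\begin{proof}
We first embed the blocks. At most $ar\,n^{a-1}$ copies of $\cA$ in $\cH$ meet $S$. A copy avoiding $S$ must use an edge of $E$, so there are at most $r!\,|\cA|\,|E|\,n^{a-r}$ such copies. Put $b:=ar+r!\,|\cA|$. Since $|E|\le n^{r-1}$, there are at most $bn^{a-1}$ copies of $\cA$ in total. One of the $r+1$ blocks must avoid $S$, so the number of ways to embed all blocks is at most
\[
 (r+1)\cdot b|E|n^{a-r}\cdot(bn^{a-1})^r=C_r|E|n^{f-2r},
 \qquad\text{where } C_r:=(r+1)b^{r+1}.
\]

A pendant edge whose root is mapped to $v$ can be embedded in at most $(r-1)!\,d_\cH(v)\le n^{r-1}$ ways. For $v\notin S$, \eqref{eq:beta} and the bound on $|E|$ improve this to
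\[
 (r-1)!\,d_\cH(v)\le\Bigl(1-\frac1\ell+\frac1{4\ell}+o(1)\Bigr)n^{r-1}\le\theta n^{r-1}.
\]
The roots form an edge of $\cB$, whereas $S$ is not an edge of $\cH$. Hence every embedding of $\cB$ maps some root outside $S$. Each embedding of the blocks therefore extends to at most $\theta^Ln^p$ embeddings of $\cB$.
\end{proof}

\subsection{Proof of the supersaturation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $L$ with $2C_r\ell^f\theta^L\le K^{-1}$, and let $\cF:=\cB_{r,L}$. This $r$-graph is not $r$-partite, and by Theorem~\ref{thm:exact} it is stable with extremal $r$-graph $\cJ$. Let $n$ be large and $1\le q\le\delta_rn^{r-1}$. Let $E$ consist of any $q+1\le2q$ of the $\Omega(n^r)$ non-edges of $\cJ$. Then $(\cJ\setminus\{S\})\cup E$ has exactly $\ex(n,\cF)+q$ edges. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
 h_\cF(n,q)\le2qC_r\theta^Ln^{f-2r+p}\le2C_r\ell^f\theta^L\,q\,c(n,\cF)\le K^{-1}q\,c(n,\cF).\qedhere
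\]
\end{proof}

\section{Exact Tur\'an theorem for $\cB_{r,L}$}\label{sec:exact}

We rely on the following known result. For $r=2$ it is the Erd\H{o}s--Simonovits stability theorem~\cite{Sim68} for $K_4$. For $r\ge3$ it is due to Mubayi and Pikhurko~\cite{MP}. It also follows from the stability theorem of Brandt, Irwin and Jiang~\cite{BIJ}, with the embedded hypergraph taken to be a single edge.

\begin{theorem}[\cite{MP,Sim68}]\label{thm:MP}
Let $\cH$ be an $n$-vertex $r$-graph with at least $|\cT(n)|-o(n^r)$ edges. Suppose there is no set $Q$ of $r+2$ vertices such that $Q$ contains an edge of $\cH$ and every pair in $Q$ lies in an edge of $\cH$. Then $\cH$ is $o(n^r)$-close to $\cT(n)$.
\end{theorem}

Fix $L$, and write $\cB:=\cB_{r,L}$ and $k:=v(\cB)$.

\subsection{Greedy completion and stability}

In an $n$-vertex $r$-graph $\cH$, call a set $U$ of one or two vertices \emph{rich} if $d_\cH(U)>kn^{r-|U|-1}$, and \emph{poor} otherwise. When $r=2$ and $n>k$, the rich pairs are just the edges. The \emph{base} of an edge in a block is its pair of core vertices, and the base of a pendant edge is its root.

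\begin{lemma}\label{lem:greedy}
Suppose that all core vertices of $\cB$, the root edge, and possibly some further edges have been embedded in $\cH$. If the base of every remaining edge has a rich image, then $\cH$ contains $\cB$.
\end{lemma}

\begin{proof}
Embed the remaining edges one at a time. Let $U$ be the image of the next base. Each of the at most $k$ used vertices outside $U$ lies in at most $n^{r-|U|-1}$ edges containing $U$. So some edge contains $U$ and no other used vertex, and we take that edge.
\end{proof}

\begin{lemma}\label{lem:stability}
Every $\cB$-free $n$-vertex $r$-graph $\cH$ with at least $|\cT(n)|-o(n^r)$ edges is $o(n^r)$-close to $\cT(n)$.
\end{lemma}

\begin{proof}
By a \emph{clique} we mean a set of $r+2$ vertices all of whose pairs are rich in $\cH$. Fix a clique $Q_0$ if there is one, and put $Q_0:=\varnothing$ otherwise. Call a vertex $v$ \emph{blocked} if some set of at most $k$ other vertices meets every clique containing $v$. For each blocked $v$, fix such a set $R_v$.

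Form $\cH'$ by deleting every edge that meets $Q_0$, contains a poor vertex or a poor pair, or contains a blocked vertex $v$ together with a vertex of $R_v$. Each of these rules removes $O(n^{r-1})$ edges. It thus suffices to show that Theorem~\ref{thm:MP} applies to $\cH'$.

Suppose that an $(r+2)$-set $Q$ contains an edge $\{v_1,\dots,v_r\}$ of $\cH'$, and that every pair in $Q$ lies in an edge of $\cH'$. Then $Q$ is a clique, and hence so is $Q_0$. By the deletion rules, the vertices of $Q$ are rich and lie outside $Q_0$. No $v\in Q$ is blocked, since otherwise $Q$ would contain some $w\in R_v$, and all edges through $\{v,w\}$ were deleted.

We can therefore choose, for $i=1,\dots,r$ in turn, a clique $Q_i\ni v_i$ that avoids $Q_0,\dots,Q_{i-1}$ and $v_{i+1},\dots,v_r$. Map the core of $\cA_i$ onto $Q_i$ for $0\le i\le r$, sending each root $u_i$ to $v_i$. Lemma~\ref{lem:greedy} gives a copy of $\cB$ in $\cH$, a contradiction.
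\end{proof}

The next two subsections prove the exact result under a minimum degree condition.

\begin{prop}\label{prop:mindeg}
Let $n$ be large, and let $\cH$ be a $\cB$-free $n$-vertex $r$-graph with at least $j_r(n)$ edges and minimum degree at least $j_r(n)-j_r(n-1)$. Then $\cH\cong\cJ_r(n)$.
\end{prop}

\subsection{Dangerous edges and heavy vertices}

Let $\cH$ be as in Proposition~\ref{prop:mindeg}. By \eqref{eq:step}, every vertex has degree at least $(\beta-o(1))n^{r-1}$, and so is rich. By Lemma~\ref{lem:stability}, there is a balanced partition $V_1,\dots,V_\ell$ of $V(\cH)$ for which only $o(n^r)$ crossing $r$-sets are missing from $\cH$. A poor crossing pair lies in $\Omega(n^{r-2})$ of these missing sets, so only $o(n^2)$ crossing pairs are poor.

Put $\gamma:=\ell^{1-r}/10$, and let $N(v)$ be the set of vertices that form a rich pair with $v$. Call a pair $\{x,y\}$ \emph{dangerous} if
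\[
 |N(x)\cap N(y)\cap V_j|\ge\gamma n\quad\text{for all but at most one index }j.
\]
An edge of $\cH$ is \emph{dangerous} if it contains a dangerous pair, and \emph{safe} otherwise.

\begin{lemma}\label{lem:matching}
There are no $r+1$ pairwise disjoint dangerous edges.
\end{lemma}

\begin{proof}
Suppose that $e_0,\dots,e_r$ are such edges. For each $i$, choose a pair $\{x_i,y_i\}\subseteq e_i$ and a set $I_i$ of $r$ indices such that $X_{i,j}:=N(x_i)\cap N(y_i)\cap V_j$ has size at least $\gamma n$ for all $j\in I_i$. Since $|I_i|=r$, we can greedily choose distinct indices $\sigma(1)\in I_1,\dots,\sigma(r)\in I_r$.

For $0\le i\le r$ and $j\in I_i$, pick $z_{i,j}\in X_{i,j}$ uniformly and independently. Only $o(n^2)$ crossing pairs are poor and only $o(n^r)$ crossing $r$-sets are missing. Hence, with probability $1-o(1)$,
\begin{itemize}
\item the vertices $z_{i,j}$ are distinct and lie outside $e_0\cup\dots\cup e_r$;
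\item every pair $\{z_{i,j},z_{i,j'}\}$ with $j\ne j'$ is rich;
\item $\{z_{1,\sigma(1)},\dots,z_{r,\sigma(r)}\}$ is an edge of $\cH$.
\end{itemize}
Fix such an outcome. Map the core of $\cA_i$ onto $\{x_i,y_i\}\cup\{z_{i,j}:j\in I_i\}$, sending $u_i$ to $z_{i,\sigma(i)}$ when $i\ge1$. Use $e_i$ for the edge whose base is mapped to $\{x_i,y_i\}$. All other bases have rich images, so Lemma~\ref{lem:greedy} gives a copy of $\cB$, a contradiction.
\end{proof}

Call a vertex \emph{heavy} if it lies in more than $r^2n^{r-2}$ dangerous edges. Let $W$ be the set of heavy vertices, and put $s:=|W|$.

\begin{cor}\label{cor:heavy}
We have $s\le r$, and at most $(r-s)r^3n^{r-2}$ dangerous edges avoid $W$.
\end{cor}

\begin{proof}
Let $M$ be a maximal matching of dangerous edges avoiding $W$. Suppose that $s+|M|\ge r+1$, and choose $r+1$ sets from among the edges of $M$ and the singletons of $W$. Replace each chosen singleton $\{v\}$ in turn by a dangerous edge through $v$ that avoids the other $r$ current sets. This is possible because those sets have at most $r^2$ vertices, each of which shares at most $n^{r-2}$ edges with $v$. The result contradicts Lemma~\ref{lem:matching}.

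Thus $s+|M|\le r$. Every dangerous edge avoiding $W$ contains one of the $r|M|$ vertices covered by $M$. None of these vertices is heavy, and the bound follows.
\end{proof}

\subsection{Partition outside the heavy vertices}

We now show that every vertex outside $W$ behaves like a member of one part.

\begin{lemma}\label{lem:type}
For every $v\notin W$ there is an index $i(v)$ such that $|N(v)\cap V_j|\ge\frac23|V_j|$ for all $j\ne i(v)$.
\end{lemma}

\begin{proof}
Call a vertex \emph{typical} if it lies in at most $\gamma n$ poor crossing pairs. All but $o(n)$ vertices are typical. Let $\Lambda$ be the family of $(r-1)$-sets $Y\subseteq N(v)$ of typical vertices such that $Y\cup\{v\}$ is a safe edge. Among the edges through $v$, only $O(n^{r-2})$ are dangerous, only $O(n^{r-2})$ contain a poor pair at $v$, and only $o(n^{r-1})$ contain an atypical vertex other than $v$. Therefore
\begin{equation}\label{eq:link}
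 |\Lambda|\ge(\beta-o(1))n^{r-1}.
\end{equation}

Two typical vertices in the same part form a dangerous pair, since $|V_j|-2\gamma n\ge\gamma n$ for every $j$. Hence every member of $\Lambda$ is crossing. Next, take a vertex $x$ in some member of $\Lambda$. If $|N(v)\cap V_j|\ge2\gamma n$ held for all $j$, then $\{v,x\}$ would be dangerous, because $x$ is typical. But this pair lies in a safe edge. So there is an index $i=i(v)$ with $|N(v)\cap V_i|<2\gamma n$, and at most $2\gamma n^{r-1}$ members of $\Lambda$ meet $V_i$.

The other members of $\Lambda$ are among the $(\beta+o(1))n^{r-1}$ crossing $(r-1)$-sets that avoid $V_i$. Suppose that $N(v)$ misses more than a third of $V_j$ for some $j\ne i$. Then at least $(\frac13-o(1))(n/\ell)^{r-1}\ge3\gamma n^{r-1}$ of these crossing sets are not contained in $N(v)$. This gives $|\Lambda|\le(\beta+2\gamma-3\gamma+o(1))n^{r-1}$, contrary to \eqref{eq:link}.
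\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mindeg}]
Let $u,v\notin W$ be distinct vertices with $i(u)=i(v)$. By Lemma~\ref{lem:type}, we have $|N(u)\cap N(v)\cap V_j|\ge|V_j|/3\ge\gamma n$ for all $j\ne i(v)$, so $\{u,v\}$ is dangerous. Thus the safe edges avoiding $W$ form an $\ell$-partite $r$-graph, with parts given by the value of $i(\cdot)$. Together with Corollary~\ref{cor:heavy}, this yields
\[
 j_r(n)\le|\cH|\le\binom nr-\binom{n-s}r+|\cT(n-s)|+(r-s)r^3n^{r-2}=j_s(n)+(r-s)r^3n^{r-2}.
\]
By \eqref{eq:beta} and \eqref{eq:gap}, this is impossible for $s<r$. Hence $s=r$ and equality holds throughout. So every $r$-set meeting $W$ is an edge, and the edges avoiding $W$ form a copy of $\cT(n-r)$.
\end{proof}

\subsection{Proof of the exact Tur\'an theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose $n_0>2r$ so that Proposition~\ref{prop:mindeg} holds from $n_0$ vertices on, and let $n>n_0+\binom{n_0}r$. Let $\cH$ be an extremal $\cB$-free $r$-graph on $n$ vertices. Since $\cJ_r(n)$ is $\cB$-free, we have $|\cH|\ge j_r(n)$.

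As long as the current $r$-graph has $m>n_0$ vertices and a vertex of degree less than $j_r(m)-j_r(m-1)$, delete that vertex. When $m$ vertices remain, at least $j_r(m)+n-m$ edges remain. Since $n-n_0>\binom{n_0}r$, the process stops at some $m>n_0$. Proposition~\ref{prop:mindeg} then shows that the remaining $r$-graph is $\cJ_r(m)$, which has exactly $j_r(m)$ edges. Hence $m=n$ and $\cH\cong\cJ_r(n)$.

Finally, $\cJ_r(n)$ is $O(n^{r-1})$-close to $\cT(n)$, so Lemma~\ref{lem:stability} shows that $\cB$ is stable.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The graph $\cB_{2,L}$ has chromatic number four, while the graphs in~\cite{LLLW} have chromatic number three. Our argument also gives $3$-chromatic examples. Take $r=\ell=2$ and $\beta=1/2$, let $\cT(n)$ be the balanced complete bipartite graph, and use $5$-cycles as blocks. Three steps change.
\begin{itemize}
\item In Lemma~\ref{lem:lower}, the assignment of parts exists because $C_5$ minus a vertex is bipartite and $C_5$ minus an edge is a path of even length.
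\item Lemma~\ref{lem:stability} becomes the Erd\H{o}s--Simonovits stability theorem for a $3$-chromatic graph.
\item In Lemma~\ref{lem:matching}, the ends of a dangerous edge $xy$ have at least $\gamma n$ common neighbors in one part. Pick $z,z'$ at random among these, and pick $z''$ at random in the other part. Then $xyzz''z'$ is a $5$-cycle with probability $1-o(1)$. Either $z$ or $z''$ can serve as its root, so the two roots can be taken in different parts.
\end{itemize}

The examples here and in~\cite{LLLW,MY,ZLTH} all have extremal constructions with vertices of full degree. We do not know the answer to the following question.

\begin{problem}
Let $r\ge3$. Can $h_\cF(n,1)/c(n,\cF)$ be arbitrarily small, for all large $n$, when $\cF$ is a stable $r$-graph whose extremal $r$-graph is a complete balanced multipartite $r$-graph?
\end{problem}

\end{document}
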